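\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Divide}{\textsc{Divide}}
\newcommand{\Dominate}{\textsc{Dominate}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Repair}{\textsc{Repair}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Spread}{\textsc{Spread}}
\newcommand{\slab}[1]{\overline{#1}}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,style=definition]{definition}

\title{One Room at a Time:\\An Envy-Free Protocol for Multi-Layered Cakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
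In a multi-layered cake, $m$ resources are shared over time among $n\ge m$ agents, and nobody may use two resources at once. Hosseini, Igarashi and Searns asked whether bounded envy-free cake cutting extends to this setting. We show that one spare agent makes the difference. For $n>m$, a randomized protocol always returns a complete, feasible and exactly envy-free allocation, with $O(n^6m^2\log n)$ Robertson--Webb queries in expectation, and a deterministic variant is finite. For $n=m\ge2$ there is no finite protocol, even with randomization and identical agents. Our protocol adapts the loop of advantage, repair and domination from Psomas's single-layer protocol, with a linearity test in place of trimming. We do not obtain a deterministic worst-case bound for $n>m$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A cake with $m$ layers is the set $C=\{1,\dots,m\}\times[0,1]$. Think of each layer as a resource, such as a room, and of $[0,1]$ as time. The cake is to be shared by a set $N$ of $n\ge m$ agents. A \emph{piece} is a finite union of intervals, each lying in one layer. It is \emph{non-overlapping} if it contains at most one layer at any time. Agent $i$ has a nonnegative integrable density on each layer, and her value $V_i(P)$ of a piece $P$ is the integral of these densities over $P$. We scale values so that $V_i(C)=1$.

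An allocation gives the agents pairwise disjoint pieces $A_1,\dots,A_n$. It is \emph{feasible} if each $A_i$ is non-overlapping, \emph{complete} if the pieces cover $C$, and \emph{envy-free} if $V_i(A_i)\ge V_i(A_j)$ for all $i,j$. We want all three properties. A protocol learns the valuations through Robertson--Webb queries~\cite{RW98} on single layers. An \textsc{Eval} query returns an agent's value of an interval. A \textsc{Cut} query names an agent, a layer, a time $x$ and an attainable value $v$, and returns the earliest $y\ge x$ such that $[x,y]$ in that layer is worth $v$ to her. Only queries are counted. A protocol is \emph{finite} if it always stops, and \emph{bounded} if its number of queries is at most a function of $n$.

The model contains both classical division problems. One layer is an ordinary cake. With $n-1$ identical layers, exactly one agent is idle at each time, and sharing out the idle time is chore division.

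\subsection{Related Work}

For one layer, Brams and Taylor~\cite{BT95} found a finite envy-free protocol, and Aziz and Mackenzie~\cite{AM16} a bounded one. Dehghani et al.~\cite{DFHY18} gave a bounded protocol for chores. The picture changed quickly in 2026. Ye and Bai~\cite{YB26} reached a single-exponential bound, and Psomas~\cite{Pso26} gave a bounded protocol with a short proof. Mackenzie and Suzuki~\cite{MS26} obtained polynomially many queries in expectation, Farhadi and Hajiaghayi~\cite{FH26} did so for both cake and chores, and Aziz~\cite{Azi26} obtained a deterministic polynomial bound. None of these results imposes a feasibility constraint.

\paragraph{Several layers.}
The model is due to Hosseini, Igarashi and Searns~\cite{HIS20}. They proved that envy-free feasible allocations exist under mild conditions, and gave protocols for proportionality. For even $m$ they also introduced \emph{long} queries, which evaluate or cut the piece $LR(x)$ consisting of the first $m/2$ layers before time $x$ and the other layers after it. A long cut gives a version of cut-and-choose for $n=m=2$. They left open the query complexity of envy-freeness, and in particular whether the bounded protocol of Aziz and Mackenzie extends to several layers. Igarashi and Meunier~\cite{IM21} proved that contiguous envy-free divisions exist when $n$ is a prime power, and gave an approximation scheme for two layers and three groups of agents. We know of no earlier finite protocol, bounded or not, for arbitrary valuations with $m\ge2$ and $n\ge3$.

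\subsection{This work}

For $n>m$ we give a zero-error randomized protocol with $O(n^6m^2\log n)$ expected queries (Theorem~\ref{thm:main}) and a finite deterministic protocol (Theorem~\ref{thm:finite}). Neither uses long queries. For $n=m\ge2$ no finite protocol exists, and for even $m\ge4$ long queries do not help (Theorem~\ref{thm:impossible}). So the question of~\cite{HIS20} has a negative answer in its full generality, and a positive answer for randomized protocols as soon as there is a spare agent. One case is not settled here: we do not know whether a \emph{deterministic} protocol can be bounded when $2\le m<n$.

\paragraph{Overview.}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={draw,font=\small,minimum width=2cm,minimum height=0.7cm}]
\node (v) at (0,0) {\Divide};
\node (d) at (3.2,0.7) {\Dominate};
\node (s) at (3.2,-0.7) {\Split};
\node (a) at (6.8,0.7) {\Sample};
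\node (r) at (6.8,-0.7) {\Repair};
\node (p) at (10,-0.7) {\Spread};
\draw[->] (v) -- (d); \draw[->] (v) -- (s);
\draw[->] (d) -- (a); \draw[->] (d) -- (r);
\draw[->] (s) -- (a); \draw[->] (s) -- (r);
\draw[->] (r) -- (p);
\end{tikzpicture}
\caption{Which routine uses which. \Divide{} is recursive.}
\label{fig:calls}
\end{figure}

We follow the plan of Psomas~\cite{Pso26}. Rearrange some newly allocated pieces so that one agent gains an advantage over one bundle. Use the unallocated cake, the \emph{residue}, to repair the envy this causes. Then make the residue smaller than the advantage, so that the agent \emph{dominates} the bundle. A domination stays with its bundle when bundles change hands, so at most $n^2$ rounds are needed.

In~\cite{Pso26}, exact envy-freeness comes from trimming, and the trimmings become the next residue. This fails with several layers. A trimmed interval cannot be given to the $m-1$ agents who hold the other layers at that time, and they may be the agents who need it. We therefore never trim. Our residue always consists of times at which none of the bundles still in play holds anything. With a spare agent, such a residue can be divided approximately in any proportions close to equal, so it acts as money. \Repair{} uses it to make envy very small, though not zero.

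To reach zero, \Dominate{} lets one agent cut exact payments from a small non-overlapping piece $F$. The payments are right if the other agents value them as she does. Before paying, we test this on random pairs of parts of $F$ that she values equally, and record the largest disagreement $\theta$. A self-correction argument shows that randomly placed payments are then likely to be accurate to within $O(\theta)$. If $\theta=0$, they remove all envy. If $\theta>0$, the pair that witnessed $\theta$ can be exchanged between two bundles, which creates an advantage comparable to the remaining envy. We know $\theta$ before paying, so we can set aside a new residue of the right size in advance, however small $\theta$ is. When the dominations separate the agents into groups, \Split{} gives each group a residue of its own.

\paragraph{What is new?}
Domination goes back to~\cite{BT95,AM16}, and the organization into rounds is that of~\cite{Pso26}. Payments computed from longest paths are standard~\cite{Ara95,HS19}. Our approximate division refines only the cells that are still shared, as in Alon and Graur~\cite{AG21}; Aziz~\cite{Azi26} also uses this for repair. Randomization was used for exact envy-freeness in~\cite{MS26,FH26}, and we claim no novelty for drawing small pieces at random. Lemma~\ref{lem:linear} combines the self-correction of Blum, Luby and Rubinfeld~\cite{BLR93} with the doubling argument of Hyers~\cite{Hye41}. Theorem~\ref{thm:impossible} is in the spirit of the impossibility of exact division~\cite{RW98}. Our contribution is a way to run the domination loop without trimming: one test bounds the error of the payments, supplies an advantage of the same order, and fixes the size of the next residue. All proofs below are self-contained.

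\subsection{Conventions}\label{sec:conventions}

\paragraph{Pieces and slabs.}
Intervals are half-open, except that an interval ending at $1$ contains $1$. If $F$ is a subset of a residue $R$, its \emph{slab} $\slab F$ consists of all of $R$ at the times covered by $F$. A non-overlapping piece is ordered by time, which defines its prefixes.

\paragraph{Cuts and recorded values.}
The answers to past \textsc{Cut} queries divide $[0,1]$ into intervals. We record every agent's value of every layer on each of them, starting with $nm$ queries. A \emph{cut} finds the shortest prefix of a non-overlapping piece that has a given value to a given agent. It takes one \textsc{Cut} query, and $nm$ \textsc{Eval} queries to update the records. Everything else is computed from the records. Random choices include uniform real numbers.

\paragraph{Constants.}
Until Section~\ref{sec:impossible} we assume $n>m\ge1$. The following constants keep their values in recursive calls:
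\[
B=8n^3\ge64,\qquad \eps=B^{-2},\qquad \delta=B^{-6},\qquad \gamma=B^{-13}.
\]

\section{Reduction to Domination}\label{sec:divide}

The protocol builds labeled bundles and decides only at the end who gets which. A call works with a set $E$ of $k$ agents, a set $J$ of $k$ labels, disjoint non-overlapping bundles $X=(X_j)_{j\in J}$, and a residue $R$ disjoint from them. An \emph{assignment} is a bijection from $E$ to $J$; we also view it as a set of pairs. For a piece $P$, we call $X$ \emph{$(\beta,P)$-envy-free} if some assignment $\pi$ satisfies
\[
V_i(X_{\pi(i)})\ge V_i(X_j)-\beta V_i(P)\qquad\text{for all } i\in E,\ j\in J.
\]
If this holds with $\beta=0$, we call $X$ envy-free.

\begin{definition}[Open residue]
The residue $R$ is \emph{open} if $V_i(R)>0$ for every $i\in E$ and, at every time covered by $R$, it contains at most $k-1$ layers and the bundles $X_j$, $j\in J$, contain none.
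\end{definition}

A slab of an open residue is again open if every agent in $E$ values it. It remains so when cake at other times is allocated.

\begin{definition}[Domination]
Agent $i$ \emph{dominates} bundle $j$ in $(X,R)$ if $\max_{j'\in J}V_i(X_{j'})\ge V_i(X_j)+2V_i(R)$.
\end{definition}

We say that $X'$ \emph{extends} $X$ if it arises by adding parts of $R$ to the bundles and its bundles are non-overlapping. Let $R'$ be the part of $R$ that remains. No bundle shrinks, and none gains more than $R\setminus R'$. So if $i$ dominates $j$ in $(X,R)$, then
\begin{equation}\label{eq:persist}
\max_{j'\in J}V_i(X'_{j'})\ \ge\ V_i(X'_j)+V_i(R)+V_i(R').
\end{equation}
In particular, $i$ dominates $j$ in $(X',R')$.

We also keep a set $H\subseteq E\times J$ of \emph{live} pairs. A \emph{good state} is a tuple $(E,J,X,R,H)$ with $k\ge2$ such that
\begin{enumerate}[label=(I\arabic*),itemsep=0pt]
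\item $R$ is open;
\item $X$ is $(\eps,R)$-envy-free; and
\item $i$ dominates $j$ in $(X,R)$ whenever $(i,j)\notin H$.
\end{enumerate}
Fix an assignment $\pi_0$ that witnesses (I2). By (I3), $\pi_0\subseteq H$. The \emph{graph} of the state has vertex set $J$ and an arc $\pi_0(i)\to j$ for every $(i,j)\in H$. \Divide{} acts according to whether this graph is strongly connected.

\begin{algorithm}[H]
\caption{$\Divide(E,J,X,R,H)$}\label{alg:divide}
\lIf{$|E|=1$}{\Return}
\eIf{the graph of the state is strongly connected}{
  Run \Dominate{}. If it returns a new state, run \Divide{} on that state\;
}{
  Run \Split{}, and run \Divide{} on each group that it returns\;
}
\end{algorithm}

The two subroutines have the following guarantees, proved in Section~\ref{sec:rounds}.

\begin{restatable}{lemma}{dominatelemma}\label{lem:dominate}
Given a good state with a strongly connected graph, \Dominate{} extends $X$ to some $X'$. Either all of $R$ is allocated and $X'$ is envy-free, or it returns a good state $(E,J,X',R',H')$, where $R'$ is the unallocated part of $R$ and $H'$ is $H$ with one pair removed. It uses $O(n^4m^2\log n)$ queries in expectation.
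\end{restatable}

\begin{restatable}{lemma}{splitlemma}\label{lem:split}
Given a good state whose graph is not strongly connected, \Split{} extends $X$ to some $X'$. It partitions $E$, $J$ and the unallocated part $R'$ of $R$ into $r\ge2$ groups $(E_s,J_s,R_s)$ with $|E_s|=|J_s|\ge1$, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item if $|E_s|=1$ then $R_s=\emptyset$, and otherwise $(E_s,J_s,(X'_j)_{j\in J_s},R_s,H\cap(E_s\times J_s))$ is a good state;
\item $\max_{j'\in J_s}V_i(X'_{j'})\ge V_i(X'_j)+V_i(R')$ for all $i\in E_s$ and $j\in J\setminus J_s$.
\end{enumerate}
It uses $O(n^4m^2\log n)$ queries in expectation.
\end{restatable}

\begin{theorem}\label{thm:main}
For $n>m$, there is a randomized protocol that stops with probability one and returns a complete, feasible, envy-free allocation. On every instance it uses $O(n^6m^2\log n)$ queries in expectation.
\end{theorem}

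\begin{proof}
Start with all $n$ agents, $n$ empty bundles, $R=C$, and all pairs live. Since $m\le n-1$, this is a good state. We show by induction on $|H|$ that \Divide{}, run on a good state, extends $X$ to envy-free bundles that contain all of $R$.

If \Dominate{} is called, this follows from Lemma~\ref{lem:dominate} and the induction hypothesis. Suppose \Split{} is called. Each group has fewer live pairs than $H$, because $\pi_0\subseteq H$ has pairs involving the other groups' agents. So $R_s$ is added to the bundles of $J_s$, and every $i\in E_s$ receives a favorite among these bundles. Its value is at least $\max_{j'\in J_s}V_i(X'_{j'})$. A bundle $j\notin J_s$ ends with value at most $V_i(X'_j)+V_i(R')$, so by (ii) she does not envy it either.

Each call to \Dominate{} deletes a live pair or finishes a group, whose live pairs are never used again. Hence there are at most $n^2$ such calls. Each call to \Split{} increases the number of groups, so there are at most $n-1$ of those. The query bound follows from the two lemmas.
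\end{proof}

One can stop the protocol after twice the bound on its expected number of queries, and try up to $t$ times. This gives a worst-case bound of $O(tn^6m^2\log n)$ queries, at the price of reporting failure with probability at most $2^{-t}$.

\section{Reduction to \Sample{} and \Repair}\label{sec:rounds}

We now implement \Split{} and \Dominate{}, using three lemmas that are proved in Section~\ref{sec:tools}. The first finds a part of the residue that has roughly a prescribed size for all agents at once. Its cost does not depend on that size.

\begin{restatable}{lemma}{samplelemma}\label{lem:sample}
Let $R$ be open and $0<\alpha\le1/B$. Then $\Sample(R,\alpha)$ returns a non-overlapping piece $F\subseteq R$ with
\[
\alpha V_i(R)\le V_i(F)\le V_i(\slab F)\le B\alpha V_i(R)\qquad\text{for all } i\in E,
\]
using $O(n^2m)$ queries in expectation.
\end{restatable}

The second says that small envy can be removed by small payments.

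\begin{restatable}{lemma}{paylemma}\label{lem:pay}
Let $(g_{ij})_{i\in E,j\in J}$ be real numbers, and suppose some assignment $\rho$ has $g_{i\rho(i)}\ge g_{ij}-\beta$ for all $i,j$. Let $\pi$ be an assignment that maximizes $\sum_i g_{i\pi(i)}$. Then there are payments $p_j\in[0,k\beta]$ with $g_{i\pi(i)}+p_{\pi(i)}\ge g_{ij}+p_j$ for all $i,j$.
\end{restatable}

The third makes these payments approximately, out of an open residue, and adds an optional bonus $\mu_j$ to each bundle. For a piece $P$ and an assignment $\rho$, write
\[
W_P(\rho)=\sum_{i\in E}\frac{V_i(X_{\rho(i)})}{V_i(P)}.
\]

\begin{restatable}{lemma}{repairlemma}\label{lem:repair}
Let $R$ be open, let $X$ be $(n^{-3},R)$-envy-free, and let $\mu\in[0,n^{-3}]^J$ and $0<\zeta\le1/2$. Then $\Repair(X,R,\mu,\zeta)$ extends $X$ to some $X'$ that contains all of $R$. It returns an assignment $\pi$ and numbers $\lambda_{ij}\ge0$ such that
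\[
V_i(X'_{\pi(i)})-V_i(X'_j)\ \ge\ (\lambda_{ij}+\mu_{\pi(i)}-\mu_j-2\zeta)\,V_i(R)\qquad\text{for all } i\in E,\ j\in J.
\]
Moreover, $\sum_i\lambda_{i\rho(i)}=\max_{\rho'}W_R(\rho')-W_R(\rho)$ for every assignment $\rho$, where $W_R$ refers to the input $X$. \Repair{} is deterministic and uses $O(n^4m^2\log(n/\zeta))$ queries.
\end{restatable}

\subsection{Implementing \Split}

The groups are the strongly connected components of the graph. An agent already dominates the bundles of earlier components, and a bonus gives her an advantage over those of later ones.

\begin{algorithm}[H]
\caption{$\Split(E,J,X,R,H)$}\label{alg:split}
Let $J_1,\dots,J_r$ be the strongly connected components, numbered so that no arc leads to an earlier component. Set $E_s=\pi_0^{-1}(J_s)$ and $R_s=\emptyset$ for all $s$, and $M=R$\;
\ForEach{$s$ with $|J_s|\ge2$}{
  $F_s\gets\Sample(M,B^{-5})$, and $M\gets M\setminus\slab{F_s}$\;
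  At each time covered by $F_s$, give as many layers of $\slab{F_s}\setminus F_s$ as possible to distinct bundles in $J\setminus J_s$. Let $R_s$ be what is left of $\slab{F_s}$\;
}
Run $\Repair(X,M,\mu,\gamma)$, where $\mu_j=(r-s)B^{-2}$ for $j\in J_s$\;
\end{algorithm}

\splitlemma*

\begin{proof}
The cost is that of at most $n$ calls to \Sample{} and one to \Repair{}.

\paragraph{The new residues are open.}
The slabs are together worth at most $nB^{-4}V_i(R)\le B^{-3}V_i(R)$ to any $i\in E$. Thus $V_i(M)\ge V_i(R)/2$ throughout, and whenever $|J_s|\ge2$,
\[
\tfrac12B^{-5}V_i(R)\le V_i(R_s)\le V_i(R')\le B^{-3}V_i(R).
\]
At a time covered by $F_s$, the slab has at most $k-1$ layers, and $k-|J_s|$ bundles are available to take them. So $R_s$ keeps at most $\max\{1,|J_s|-1\}=|J_s|-1$ layers, and no bundle of $J_s$ holds anything then. This is (I1) for the group.

\paragraph{The repair respects the groups.}
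Just before \Repair{}, the bundles are $(\eps+B^{-3},R)$-envy-free, hence $(4B^{-2},M)$-envy-free. Both $4B^{-2}$ and the bonuses are at most $n^{-3}$, so Lemma~\ref{lem:repair} applies. Let $\pi$ be the assignment it returns. Agent $i$ values $X'_{\pi(i)}$ within $(nB^{-2}+2\gamma)V_i(M)\le V_i(R)/2$ of her favorite bundle. With~\eqref{eq:persist}, this gives
\begin{equation}\label{eq:dead}
V_i(X'_{\pi(i)})\ge V_i(X'_j)+V_i(R)/2\qquad\text{whenever }(i,j)\notin H.
\end{equation}
In particular $\pi\subseteq H$. Agents of $E_s$ are live only with bundles in $J_s\cup\dots\cup J_r$. Going down from $s=r$, we conclude that $\pi(E_s)=J_s$ for all $s$.

\paragraph{The remaining guarantees.}
Let $i\in E_s$ and $j\in J_{s'}$. If $s'<s$, then $(i,j)\notin H$, and~\eqref{eq:dead} gives (ii). If $s'>s$, then $i$ prefers $X'_{\pi(i)}$ to $X'_j$ by at least $(B^{-2}-2\gamma)V_i(M)\ge B^{-3}V_i(R)$, which again gives (ii). If $s'=s$ and $|J_s|\ge2$, her envy is at most $2\gamma V_i(R)\le\eps V_i(R_s)$, which is (I2). Finally, (I3) for the group follows from~\eqref{eq:dead}, since $V_i(R)/2\ge2V_i(R_s)$.
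\end{proof}

\subsection{Implementing \Dominate}

Number the labels $1,\dots,k$, and read them modulo $k$. Fix an agent $c\in E$.

\paragraph{Arcs.}
Let $F\subseteq R$ be a non-overlapping piece that all agents in $E$ value. Put $w_i=V_i/V_i(F)$ and $w=(w_i)_{i\in E}$. For $y\in[0,1)$, let $F(y)$ be the shortest prefix of $F$ with $w_c(F(y))=y$. This lets us treat $F$ as the circle $\mathbb R/\mathbb Z$. The \emph{arc} of length $x\in[0,1)$ starting at $y$ is the piece
\[
F(y+x)\setminus F(y)\ \text{ if } y+x<1,\qquad (F\setminus F(y))\cup F(y+x-1)\ \text{ otherwise}.
\]
Two cuts find it. Define a bounded measurable function $f:\mathbb R/\mathbb Z\to\mathbb R^E$ and its increments by
\[
f_i(y)=w_i(F(y))-y,\qquad D_x(y)=f(y+x)-f(y).
\]
The arc of length $x$ starting at $y$ has $w_i$-value $x+D_x(y)_i$. We write $\|\cdot\|$ for the maximum norm.

To \emph{reserve} a part of $F$ for two bundles, give the other layers of $R$ at its times to distinct bundles other than those two. There are at most $k-2$ such layers, so this is possible. Afterwards that part of $F$ can be divided between the two bundles in any way.

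\medskip
We need two facts. The first is that if arcs of equal length usually have nearly equal values, then for \emph{every} length, most arcs have nearly their nominal value.

\begin{lemma}\label{lem:linear}
Let $q<1/6$ and $\eta\ge0$. Suppose that $\Pr[\|D_t(y)-D_t(y')\|>\eta]\le q$ for independent uniform $y,y',t\in\mathbb R/\mathbb Z$. Then, for every fixed $x$ and uniform $y$, we have $\Pr[\|D_x(y)\|>8\eta]\le2q$.
\end{lemma}

\begin{proof}
Fix $x$. We have
\[
D_x(y)-D_x(y')=\bigl(D_t(y)-D_t(y')\bigr)+\bigl(D_{x-t}(y+t)-D_{x-t}(y'+t)\bigr),
\]
and the triple $(y+t,y'+t,x-t)$ is also uniform. So the left side has norm above $2\eta$ with probability at most $2q$. By averaging, we can fix $y'$ so that $\varphi(x):=D_x(y')$ satisfies
\[
\Pr_y\bigl[\|D_x(y)-\varphi(x)\|>2\eta\bigr]\le2q.
\]
Do this for every $x$. As $6q<1$, for each $x$ there is a $y$ at which $D_x(y)$ and $D_x(y+x)$ are within $2\eta$ of $\varphi(x)$, and $D_{2x}(y)$ is within $2\eta$ of $\varphi(2x)$. Since $D_{2x}(y)=D_x(y)+D_x(y+x)$, we get $2\|\varphi(x)\|\le\|\varphi(2x)\|+6\eta$. The function $\varphi$ is bounded on the circle, so taking suprema gives $\sup_x\|\varphi(x)\|\le6\eta$. The lemma follows.
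\end{proof}

The second fact identifies two bundles between which an exchange has a noticeable effect.

\begin{lemma}\label{lem:exchange}
Suppose the graph of the state is strongly connected, and let $d\in\mathbb R^E$ have $d_c=0$ and $d\ne0$. Then there are assignments $\rho,\rho'\subseteq H$ and labels $a\ne b$ with
\[
\bigl(d_{\rho^{-1}(a)}-d_{\rho^{-1}(b)}\bigr)-\bigl(d_{\rho'^{-1}(a)}-d_{\rho'^{-1}(b)}\bigr)\ \ge\ \|d\|/k.
\]
\end{lemma}

\begin{proof}
Every arc of the graph lies on a directed cycle. Shifting $\pi_0$ along that cycle shows that every live pair belongs to an assignment contained in $H$. Also, $H$ is connected as a bipartite graph. Follow a simple path in it from $c$ to an agent maximizing $|d_i|$. Two consecutive agents on the path, which we may name $i$ and $i'$, are live with a common bundle $a$ and have $d_i-d_{i'}\ge\|d\|/k$. Choose $\rho,\rho'\subseteq H$ with $\rho(i)=a=\rho'(i')$. The numbers $d_{\rho^{-1}(j)}-d_{\rho'^{-1}(j)}$, for $j\in J$, sum to zero, and the one for $j=a$ is at least $\|d\|/k$. Let $b$ be a label for which the number is negative.
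\end{proof}

We can now state the protocol.

\begin{algorithm}[H]
\caption{$\Dominate(E,J,X,R,H)$}\label{alg:dominate}
$F\gets\Sample(R,\delta)$, and $U,R'\gets\emptyset$\;\label{l:F}
Draw $128n^2$ independent uniform triples $(y,y',t)\in[0,1)^3$. For each triple and each $e\in\{0,1,2,3\}$, form the pair of arcs of length $t/4$ starting at $y+et/4$ and $y'+et/4$. Let $(A,A')$ be a pair that maximizes $\theta=\|w(A)-w(A')\|$\;\label{l:test}
Set $T=A\setminus A'$, $T'=A'\setminus A$ and $\sigma=\delta\theta$\;
\If{$\theta>0$}{
  $U\gets$ the slab of $\Sample(R\setminus\slab F,\,2B^4\sigma)$\;
  $R'\gets$ the slab of $\Sample(R\setminus(\slab F\cup U),\,B^{-4}\sigma)$\;
  Get $\rho,\rho',a,b$ from Lemma~\ref{lem:exchange} with $d_i=(V_i(T')-V_i(T))/V_i(U)$\;
  Reserve $T\cup T'$ for $a$ and $b$. Add $T$ to $X_a$ and $T'$ to $X_b$\;
}
Choose disjoint arcs $Z_1,\dots,Z_k$ of length $1/(4k)$ outside $A\cup A'$. Reserve $Z_j$ for $j$ and $j+1$, and add it to $X_j$. Allocate the rest of $\slab F$ in any feasible way\;
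Run $\Repair(X,M,0,\gamma)$, where $M=R\setminus(\slab F\cup U\cup R')$\;\label{l:repair1}
Get payments $p$ from Lemma~\ref{lem:pay} with $g_{ij}=w_i(X_j)$, and let $\bar p$ be their mean. Solve $x_{j-1}-x_j=p_j-\bar p$ for all $j$, with $\min_jx_j=0$\;\label{l:pay}
For every $j$, move from $X_j$ to $X_{j+1}$ an arc $Y_j$ of length $x_j$ whose starting point is uniform in the first half of $Z_j$\;\label{l:move}
\lIf{$|w_i(Y_j)-x_j|>32\theta$ for some $i,j$}{undo all allocations of this call and go to Line~\ref{l:F}}\label{l:check}
\lIf{$\theta=0$}{\Return{$X$}}
Exchange $T$ and $T'$ if this increases $|W_U(\rho)-W_U(\rho')|$\;\label{l:swap}
Run $\Repair(X,U,0,\gamma)$, and remove from $H$ a pair $(i,j)$ with the largest $\lambda_{ij}$\;\label{l:repair2}
\Return{$(E,J,X,R',H)$}\;
\end{algorithm}

\dominatelemma*

\begin{proof}
An \emph{attempt} is one run from Line~\ref{l:F} to Line~\ref{l:check}. Throughout, $i$ ranges over $E$.

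\paragraph{The sampled pieces have the right sizes.}
By Lemma~\ref{lem:sample},
\begin{equation}\label{eq:F}
\delta V_i(R)\le V_i(F)\le V_i(\slab F)\le B\delta V_i(R).
\end{equation}
We have $\theta\le1$, so $\sigma\le B^{-6}$, and the other two calls to \Sample{} have parameters at most $1/B$. The three slabs are together worth at most $(B^{-5}+2B^{-1}+B^{-9})V_i(R)\le V_i(R)/2$. Hence $V_i(M)\ge V_i(R)/2$, and if $\theta>0$,
\begin{equation}\label{eq:U}
B^4\sigma\le\frac{V_i(U)}{V_i(R)}\le B^6\sigma,\qquad \tfrac12B^{-4}\sigma\le\frac{V_i(R')}{V_i(R)}\le B^{-3}\sigma.
\end{equation}
The pieces $T$ and $T'$ satisfy $w(T)-w(T')=w(A)-w(A')$. So $d_c=0$ and $d\ne0$ when $\theta>0$, as Lemma~\ref{lem:exchange} requires. The arcs $A$ and $A'$ have length at most $1/4$. Their complement therefore contains an arc of length $1/4$, which has room for $Z_1,\dots,Z_k$.

\paragraph{The payments fit.}
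After $\slab F$ is allocated, the bundles are $(\eps+B^{-5},R)$-envy-free, hence $(4B^{-2},M)$-envy-free. So the call in Line~\ref{l:repair1} is valid. It leaves the bundles $(2\gamma,M)$-envy-free, which by~\eqref{eq:F} makes them $(2B^{-7},F)$-envy-free. Lemma~\ref{lem:pay} gives $p_j\le2kB^{-7}$. The equations in Line~\ref{l:pay} are solvable because their right sides sum to zero, and
\[
0\le x_j\le\sum_{j'}|p_{j'}-\bar p|\le2k^2B^{-7}\le\frac1{8k}.
\]
Thus $Y_j\subseteq Z_j$. Since $Z_j$ was reserved for $j$ and $j+1$, the bundles stay non-overlapping.

\paragraph{An attempt passes with probability at least $1/2$.}
Condition on $F$ and put $q=1/(64n^2)$. Let $\Xi=\|D_t(y)-D_t(y')\|$ for a uniform triple, and let $\eta$ be the least nonnegative number with $\Pr[\Xi>\eta]\le q$. Then $\Pr[\Xi\ge\eta]\ge q$. So with probability at least $1-e^{-2}>3/4$, some triple in Line~\ref{l:test} has $\Xi\ge\eta$. For each triple drawn, $D_t(y)-D_t(y')$ is the sum of the differences of its four pairs of arcs, so $\Xi\le4\theta$. Hence $\eta\le4\theta$ with probability at least $3/4$.

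Assume this, and condition on everything before Line~\ref{l:move}. The lengths $x_j$ are now fixed. By Lemma~\ref{lem:linear}, the starting points $y$ with $\|D_{x_j}(y)\|>32\theta$ have measure at most $2q$. The starting point of $Y_j$ is uniform on an arc of length $1/(8k)$, so $Y_j$ fails the check with probability at most $16kq$. Some arc fails with probability at most $16k^2q\le1/4$. The attempt therefore passes with probability at least $9/16$.

\paragraph{If $\theta=0$, we are done.}
Consider an attempt that passes. Bundle $j$ gains $Y_{j-1}$ and loses $Y_j$, so its $w_i$-value changes by $p_j-\bar p$, up to an error of $64\theta$. By the choice of $p$,
\begin{equation}\label{eq:paid}
X\text{ is }(128\theta,F)\text{-envy-free}.
\end{equation}
If $\theta=0$, then $U=R'=\emptyset$. All of $R$ has been allocated, and $X$ is envy-free.

\paragraph{If $\theta>0$, a live pair gains an advantage.}
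Exchanging $T$ and $T'$ is feasible, as both were reserved for $a$ and $b$. It changes two bundles by at most $\theta$ each in $w_i$-value. So after Line~\ref{l:swap}, the bundles are $(130\theta,F)$-envy-free. By~\eqref{eq:F} and~\eqref{eq:U},
\[
130\,\theta V_i(F)\le130B\sigma V_i(R)\le130B^{-3}V_i(U)\le n^{-3}V_i(U),
\]
and the call in Line~\ref{l:repair2} is valid.

Some agent has $|V_i(T')-V_i(T)|=\theta V_i(F)\ge\sigma V_i(R)$, so $\|d\|\ge B^{-6}$ by~\eqref{eq:U}. The exchange adds $d_i$ to $V_i(X_a)/V_i(U)$ and subtracts it from $V_i(X_b)/V_i(U)$. By Lemma~\ref{lem:exchange}, it changes $W_U(\rho)-W_U(\rho')$ by at least $B^{-6}/k$. After Line~\ref{l:swap}, this difference is therefore at least $B^{-6}/(2k)$ in absolute value. So one of $\rho,\rho'$ falls short of the maximum of $W_U$ by at least that much. Both are contained in $H$. By Lemma~\ref{lem:repair}, the pair $(i,j)$ removed from $H$ has
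\[
\lambda_{ij}\ge\frac{B^{-6}}{2k^2}\ge4B^{-7}.
\]

\paragraph{The advantage is a domination.}
Let $X'$ and $\pi$ be the output of Line~\ref{l:repair2}. For the removed pair, Lemma~\ref{lem:repair} and~\eqref{eq:U} give
\[
V_i(X'_{\pi(i)})-V_i(X'_j)\ge(4B^{-7}-2\gamma)V_i(U)\ge2B^{-3}\sigma V_i(R)\ge2V_i(R').
\]
So $i$ dominates $j$ in $(X',R')$. Every piece that we added or moved came from $R$, so $X'$ extends the input bundles, and older dominations persist by~\eqref{eq:persist}. This proves (I3). For (I2), any agent's envy under $\pi$ is at most
\[
2\gamma V_i(U)\le2B^{-7}\sigma V_i(R)\le\eps V_i(R').
\]
For (I1), $R'$ is an untouched slab of $R$ that all agents value.

\paragraph{Query count.}
An attempt makes at most three calls to \Sample{}, $O(n^2)$ further cuts, and one call to \Repair{}. The expected number of attempts is at most two, and one more call to \Repair{} may follow. Each call to \Repair{} has precision $\gamma$ and costs $O(n^4m^2\log n)$ queries, which dominates the total.
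\end{proof}

\subsection{A Finite Deterministic Variant}

\begin{theorem}\label{thm:finite}
For $n>m$, a finite deterministic protocol returns a complete, feasible, envy-free allocation.
\end{theorem}

\begin{proof}
\Sample{} only draws from a finite list that contains an acceptable choice (Section~\ref{sec:sample}), so it can try the choices in order. It remains to change \Dominate{}.

First run an attempt with Line~\ref{l:test} replaced by $A=A'=\emptyset$ and $\theta=0$, and start each $Y_j$ at the beginning of $Z_j$. If the check passes, we are done. Otherwise $f$ is not identically zero. Undo the allocations and keep $F$. For $h=2,3,\dots$, cut $F$ into $2^h$ arcs of equal length, until two of them, $A$ and $A'$, have $w(A)\ne w(A')$. This search ends. If it did not, $f$ would vanish at all dyadic points, and then everywhere, because $w_i(F(y))$ is monotone in $y$.

Now continue with these arcs and $\theta=\|w(A)-w(A')\|>0$. Use precision $\gamma\sigma$ in Line~\ref{l:repair1}, and skip Lines~\ref{l:pay}--\ref{l:check}. By~\eqref{eq:F}, the bundles are then $(2\gamma\theta,F)$-envy-free. So~\eqref{eq:paid} holds, and the rest of the correctness proof is unchanged.
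\end{proof}

\section{Implementing \Sample{} and \Repair}\label{sec:tools}

\subsection{Implementing \Sample}\label{sec:sample}

Each agent contributes one random tile that is valuable to her. A random tile is unlikely to be very valuable to anybody.

\begin{algorithm}[H]
\caption{$\Sample(R,\alpha)$}\label{alg:sample}
Set $L=\lfloor1/(2n\alpha)\rfloor$ and $F=\emptyset$\;
\ForEach{$i\in E$}{
  Consider the layer of $R\setminus\slab F$ that $i$ values most, as divided into $L$ consecutive tiles of equal value to her\;
  Draw uniformly random tiles until one, $Q$, has $\sum_{i'\in E}V_{i'}(\slab Q)/V_{i'}(R)\le2k/L$\;
  $F\gets F\cup Q$\;
}
\Return{$F$}\;
\end{algorithm}

\samplelemma*

\begin{proof}
Since $\alpha\le1/(8n^3)$, we have $L\ge4n^2$ and $L\ge1/(4n\alpha)$. The $L$ tiles have disjoint slabs, so the sum being tested has mean at most $k/L$. By Markov's inequality, a draw is accepted with probability at least $1/2$. Only the drawn tile has to be found, which takes two cuts. This gives the query bound.

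The accepted tiles occupy disjoint times, so $F$ is non-overlapping. At all stages,
\[
V_i(\slab F)/V_i(R)\le2k^2/L\le\min\{1/2,\,B\alpha\}.
\]
Thus, at her turn, agent $i$ values some layer of $R\setminus\slab F$ at $V_i(R)/(2m)$ or more. Her tile is worth at least $V_i(R)/(2mL)\ge\alpha V_i(R)$ to her.
\end{proof}

\subsection{Implementing \Repair}

We begin with the payments.

\paylemma*

\begin{proof}
Give the arc $\pi(i)\to j$ weight $g_{ij}-g_{i\pi(i)}$. A cycle of positive weight would improve $\pi$, so there is none. Let $p_j\ge0$ be the largest weight of a path starting at $j$, allowing the empty path. Then $p_{\pi(i)}\ge g_{ij}-g_{i\pi(i)}+p_j$, as required. A simple path leaves each vertex at most once, so its weight is at most
\[
\sum_i\bigl(\max_jg_{ij}-g_{i\pi(i)}\bigr)\le\sum_i\bigl(\max_jg_{ij}-g_{i\rho(i)}\bigr)\le k\beta.\qedhere
\]
\end{proof}

The routine \Spread{} divides an open residue approximately in prescribed proportions. The spare bundle is what allows these proportions to be unequal.

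\begin{lemma}\label{lem:spread}
Let $R$ be open and $0<\zeta\le1/2$. Let $z\in[0,\frac1{k-1}]^J$ have sum $1$. With $O(n^4m^2\log(n/\zeta))$ queries, $\Spread(R,z,\zeta)$ partitions $R$ into non-overlapping pieces $(P_j)_{j\in J}$ such that $|V_i(P_j)-z_jV_i(R)|\le\zeta V_i(R)$ for all $i\in E$ and $j\in J$.
\end{lemma}

\begin{proof}
A \emph{cell} is the part of $R$ over one recorded time interval. It has at most $k-1$ layers. A \emph{pattern} consists of an idle label $j$ and one of the $k-1$ cyclic shifts of a fixed list of $J\setminus\{j\}$. It hands the layers of a cell, in order, to the labels in the shifted list. Choose the idle label $j$ with probability $1-(k-1)z_j$, and the shift uniformly. These probabilities are nonnegative and sum to one, and any given layer goes to label $j$ with probability $z_j$.

Give every cell this distribution over patterns. The expected value of $P_j$ to agent $i$ is then $z_jV_i(R)$. These are $k^2$ linear equations in the cells' distributions. Move to a vertex of the polytope of their solutions. At a vertex, the number of nonzero variables is at most the number of cells plus $k^2$. So at most $k^2$ cells are \emph{mixed}, meaning that they use more than one pattern. Fix the patterns of all other cells for good.

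Now let every agent cut every layer of every mixed cell into two halves of equal value to her. The resulting subcells inherit the distribution of their parent, so the equations still hold. Each subcell is worth at most half its parent to every agent. Move to a vertex again, and repeat. After $h=\lceil\log_2(k^2/\zeta)\rceil$ refinements, there are at most $k^2$ mixed cells, each worth at most $2^{-h}V_i(R)$ to agent $i$. Giving them arbitrary patterns causes an error of at most $\zeta V_i(R)$. A refinement makes at most $k^3m$ cuts and so costs $O(n^4m^2)$ queries.
\end{proof}

\begin{algorithm}[H]
\caption{$\Repair(X,R,\mu,\zeta)$}\label{alg:repair}
Get $\pi$ and $p$ from Lemma~\ref{lem:pay} with $g_{ij}=V_i(X_j)/V_i(R)$\;
Set $\lambda_{ij}=g_{i\pi(i)}+p_{\pi(i)}-g_{ij}-p_j$ and $z_j=\frac1k+p_j+\mu_j-\frac1k\sum_{j'}(p_{j'}+\mu_{j'})$\;
$(P_j)_{j\in J}\gets\Spread(R,z,\zeta)$\;
\Return{the bundles $X_j\cup P_j$, together with $\pi$ and $\lambda$}\;
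\end{algorithm}

\repairlemma*

\begin{proof}
Lemma~\ref{lem:pay} gives $\lambda_{ij}\ge0$ and $p_j+\mu_j\in[0,(k+1)n^{-3}]$. Hence
\[
\Bigl|z_j-\frac1k\Bigr|\le\frac{k+1}{k^3}\le\frac1{k(k-1)},
\]
so $0\le z_j\le1/(k-1)$, and the $z_j$ sum to one. Lemma~\ref{lem:spread} applies and gives the query bound. The new bundles are non-overlapping because $R$ is open. Moreover,
\[
\frac{V_i(X'_{\pi(i)})-V_i(X'_j)}{V_i(R)}\ge g_{i\pi(i)}+z_{\pi(i)}-g_{ij}-z_j-2\zeta=\lambda_{ij}+\mu_{\pi(i)}-\mu_j-2\zeta.
\]
When we sum $\lambda_{i\rho(i)}$ over $i$, the payments cancel. What remains is $W_R(\pi)-W_R(\rho)$, and $\pi$ maximizes $W_R$.
\end{proof}

\section{As Many Layers as Agents}\label{sec:impossible}

Without a spare agent, cake can change hands only through exchanges. Balancing an exchange means solving an equation in the difference of two layers, and a cut on one layer cannot do that. As usual, we assume that a protocol's choices are measurable functions of its random seed and of the answers it has received.

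\begin{theorem}\label{thm:impossible}
Let $n=m\ge2$. For every protocol, deterministic or randomized, there is an instance with identical agents on which it has probability zero of stopping with a complete, feasible, envy-free allocation. For even $m\ge4$, this remains true if long queries are allowed.
\end{theorem}

\begin{proof}
List the open subintervals of $[0,1]$ with rational endpoints as $I_1,I_2,\dots$. Let $\Lambda_r$ be the tent function that is positive on $I_r$, zero elsewhere, and has slopes $\pm2^{-r-1}$. For independent uniform $\xi_r\in[-1,1]$, set
\[
G(x)=\frac x4+\sum_{r\ge1}\xi_r\Lambda_r(x).
\]
Then $G(0)=0$, $G(1)=1/4$, and $G$ is Lipschitz with $|G'|\le3/4$. All agents have density $1+G'$ on layer~1, density $1-G'$ on layer~2, and density $1$ on the other layers; we omit the normalizing factor $1/m$. For even $m\ge4$, the piece $LR(x)$ is worth $m/2$ for every $x$, so long queries reveal nothing. By Fubini's theorem, it suffices to fix the random seed and show that the protocol succeeds with probability zero over $G$.

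\paragraph{Success requires a linear relation.}
In a complete feasible allocation, every agent holds exactly one layer at each time. If the allocation is envy-free, every bundle is worth $1$. Let $0=x_0<\dots<x_s=1$ include all endpoints of the allocation, and consider the agent who holds layer~1 on $[x_0,x_1)$. Let $c_h$ be $1$, $-1$ or $0$ according to whether she holds layer~1, layer~2 or another layer on $[x_{h-1},x_h)$, and put $c_{s+1}=0$. Her value is $1+\sum_hc_h(G(x_h)-G(x_{h-1}))$, so
\[
\sum_{h=1}^s(c_h-c_{h+1})\,G(x_h)=0.
\]
The coefficients sum to $c_1=1$. Thus the values of $G$ at distinct points of $(0,1]$ satisfy a nontrivial rational relation.

\paragraph{No relation is ever found.}
Every query can be simulated by steps of the following kind. A step reveals a pair $(x,G(x))$, where $x$ is either chosen by the protocol or is the unique solution of $x+G(x)=v$ or of $x-G(x)=v$ for a chosen $v$. We may assume that the protocol reveals all its output endpoints before stopping. The points $0$ and $1$ count as revealed from the start.

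Since $G(1)\ne0$, a relation among the revealed values must first appear at some step $t$. That step reveals a new point $x\in(0,1)$ such that $G(x)$ is in the rational span of the earlier values. Some $I_r$ contains $x$ and no earlier point. Call this event $\mathcal E_{t,r}$.

Fix $t$, $r$ and all coefficients other than $\xi_r$. Changing $\xi_r$ changes $G$ only inside $I_r$. By induction on the steps, all values of $\xi_r$ for which $\mathcal E_{t,r}$ occurs produce the same first $t-1$ answers. They therefore share the request made at step $t$, and the countable rational span of the earlier values. Each possible value of $G(x)$ in this span determines $x$ through that request. It then determines $\xi_r$, because $\Lambda_r(x)>0$. So $\mathcal E_{t,r}$ occurs for only countably many $\xi_r$, and has probability zero. A union over $t$ and $r$ finishes the proof.
\end{proof}

\end{document}
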